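\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}

\begin{document}
\title[Automorphism supergroups via splitting]{Automorphism supergroups via
a canonical splitting}
\author{Claude}
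\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ostermayr describes the functor of automorphisms of an admissible
$G$-structure of finite type on a mixed supermanifold and decides when it is
representable. We give a short proof, in which a canonical splitting reduces
the problem to the Myers--Steenrod theorem for ordinary Riemannian manifolds.
The proof also shows that the admissibility assumption can be dropped.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This article is concerned with the symmetries of $G$-structures of finite type
in supergeometry. On an ordinary manifold they form a Lie group
\cite{Kobayashi}. On a $cs$ manifold, the frame bundle has real as well as
holomorphic even coordinates, and Ostermayr \cite{Ostermayr} introduced mixed
supermanifolds to accommodate such spaces. His main result
\cite[Theorem 4.12]{Ostermayr} applies to admissible $G$-structures of finite
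type. It says that the infinitesimal automorphisms form a finite-dimensional
Lie superalgebra and that the families of automorphisms with purely even
parameters are classified by a mixed Lie group. Moreover, the functor of all
families is representable exactly when the complete real infinitesimal
automorphisms span the even ones over $\C$.

The proof in \cite{Ostermayr} refines the tower of prolongations to a real
tower, which is where admissibility is needed. For the parallelization at the
top, three inductions over infinitesimal neighbourhoods of the body show that
the automorphisms inject into a classical Lie group, that the image is closed,
and that it acts smoothly. The proof is completed with the help of flows on
mixed supermanifolds and of the description of mixed Lie supergroups and their
actions by Harish-Chandra pairs.

We keep the ordinary prolongation and replace the rest by three observations.
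First, exponentiating the odd members of a global frame on $N$, which takes
only a finite sum, gives an isomorphism $N\cong\C^{0|q}\times N_0$ under which
every automorphism becomes $\id\times f_0$. This replaces the three inductions.
Secondly, any frame, real or not, defines an invariant Riemannian metric on
$N_0$. Hence the Myers--Steenrod theorem applies, and neither the real tower nor
admissibility is required. Thirdly, the logarithmic derivative of a family
controls its dependence on holomorphic and on odd parameters. It gives both
directions of the representability criterion without Harish-Chandra pairs.
Only flows on ordinary manifolds have to be constructed. From \cite{Ostermayr}
we use the definitions and the calculus in local coordinates, but none of the
results on $G$-structures, flows or supergroups.

Several ingredients have a history. The splitting is a version of those found
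by Koszul for Lie supergroups \cite{Koszul1} and for supermanifolds with a
connection \cite{Koszul2}; see \cite{CSV} for splittings from formal exponential
maps. Prolongation is classical \cite{Kobayashi} and was carried over to
supermanifolds in \cite{Fujio, Ostermayr}. Families of diffeomorphisms are
expanded in odd parameters in \cite{SW, Ostermayr}, and the mixed structure we
put on the automorphism group is the one found in \cite{Ostermayr}.
Goertsches \cite{Goertsches} constructed isometry supergroups by a different
reduction to a classical transformation group. Kruglikov, Santi and The
\cite{KST} treat the larger class of filtered structures. Their supergroup is a
Harish-Chandra pair built from the complete vector fields, and it need not
represent the functor considered here.

Two points in the statement of the theorem need care. The body must have
finitely many components, as is tacit in \cite{Ostermayr} and explicit in
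\cite{KST}. Also, reality of an infinitesimal automorphism has to be tested on
the total space of the $G$-structure, whereas
\cite[Definition 4.2]{Ostermayr} tests it on the base. This makes no difference
in the examples of \cite{Ostermayr}, but with the latter definition the theorem
is false in general (Example \ref{ex: reality}).

Section 2 fixes notation and lists the classical results we quote.
In Section 3 we construct the prolongation, and in Section 4 we prove the
theorem. Section 5 records the version for real supermanifolds, and Section 6
contains examples concerning the hypotheses.

\section{Recollections on mixed supermanifolds}
\subsection{Local models}
\label{subsec: local}
A \emph{mixed supermanifold} $M$ is a locally ringed superspace over $\C$,
Hausdorff and second countable, with local coordinates $(x,z,\xi)$. Here
$(x,z)$ ranges over an open subset of $\R^a\times\C^b$, the $\xi_j$ are odd,
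and functions are polynomials in $\xi$ whose coefficients are smooth complex
functions of $(x,z)$, holomorphic in $z$. Morphisms are given as usual by the
pullbacks of coordinates. The tangent sheaf $\cT_M$ has the local basis
$\partial_x,\partial_z,\partial_\xi$, and its fibres $T_mM$ are complex super
vector spaces. We write $\cJ$ for the ideal of nilpotent functions and $M_0$
for the body, whose structure sheaf is $\cO_M/\cJ$. A subscript $0$ denotes
reduction modulo $\cJ$, and topological terms refer to the body.

A \emph{mixed manifold} $T$ is a mixed supermanifold without odd coordinates.
Smooth manifolds are those which have no coordinates $z$ either. The smooth
manifold underlying $T$ is denoted by $T^{sm}$, and its tangent vectors along
the factor $\C^b$ are called \emph{complex directions}. A smooth map of mixed
manifolds is a morphism if and only if its differential takes complex
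directions complex linearly to complex directions.

Let $T$ be a mixed manifold and let $\varphi,\varphi'\colon T\times M\to M'$ be
morphisms. Comparing first the underlying maps and then the coefficient
functions in charts, one sees:
\begin{equation}
\label{eq: pointwise}
\{t\in T\mid \varphi_t=\varphi'_t\}\ \text{is closed, and it is all of $T$
only if $\varphi=\varphi'$.}
\end{equation}

\subsection{Real vector fields}
An even vector field $X$ on $M$ preserves $\cJ$ and so induces a vector field
$X_0=\sum f_i\partial_{x_i}+\sum g_j\partial_{z_j}$ on $M_0$. It is
\emph{real} if the $f_i$ are real-valued. In that case
$X^{sm}=X_0+\sum\bar g_j\partial_{\bar z_j}$ is the unique real vector field on
$M_0^{sm}$ that agrees with $X_0$ on $\cO_{M_0}$. We call $X$ \emph{complete}
if $X^{sm}$ is complete.

\subsection{Classical results}
\label{subsec: classical}
Besides elementary Lie theory, including the closed subgroup theorem, we quote
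the following (see \cite{MS} and \cite[Chapter II, \S1]{Kobayashi}).

\begin{Thm}[Myers--Steenrod]
\label{thm: MS}
The isometries of a connected Riemannian manifold, with the compact-open
topology, form a second countable Lie group which acts smoothly. An isometry
is determined by its value and its differential at one point.
\end{Thm}

We also recall that an invariant vector field on a smooth principal bundle is
complete if its projection to the base is. Indeed, by invariance, the existence
time of its integral curves is bounded below over each compact subset of the
base.

\section{$G$-structures on mixed supermanifolds}
\subsection{Basic definitions}
Let $V$ be a complex super vector space of the same dimension as the tangent
spaces of $M$. The frames $\cO_M\otimes V\cong\cT_M$ are the local sections of
a principal bundle $L(M)$ for the complex Lie supergroup $GL(V)$. Let
$G\leqslant GL(V)$ be a closed mixed Lie subsupergroup, with complex Lie
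superalgebra $\fg\subseteq\mathfrak{gl}(V)$. We denote by $\fg^{(k)}$ the space
of supersymmetric $(k+1)$-linear maps $V^{k+1}\to V$ which belong to $\fg$ as
functions of the last argument.

\begin{Def}
A \emph{$G$-structure} on $M$ is a reduction $\pi\colon P\to M$ of $L(M)$ to
$G$. It is of \emph{finite type} if $\fg^{(k)}=0$ for some $k\geq1$.
\end{Def}

We impose no reality condition on the frames in $P$. The definition includes
the admissible $G$-structures of finite type of \cite{Ostermayr}: for these,
the structure group of the $k$th real prolongation has complex Lie superalgebra
$\fg^{(k)}$ and is trivial for large $k$.

The \emph{canonical form} is the even $V$-valued $1$-form $\vartheta$ on $P$
given at a frame $u$ by $u^{-1}\circ d\pi$. Its kernel is the vertical sheaf,
which the fundamental vector fields $A^*$, $A\in\fg$, identify with
$\cO_P\otimes\fg$. Right translation by a point $g$ of $G$ pulls $\vartheta$
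back to $g^{-1}\vartheta$. Differentiating in $g$ gives
$\iota_{A^*}d\vartheta=\mathcal L_{A^*}\vartheta=-A\vartheta$.

\subsection{Prolongation}
\label{subsec: prolongation}
The space $\fg^{(1)}$ is the kernel of
\[
\partial\colon\uHom(V,\fg)\to\uHom(\Lambda^2V,V),\qquad
(\partial\sigma)(v,w)=\sigma(v)w-(-1)^{|v||w|}\sigma(w)v.
\]
Fix a graded complement $C$ of the image of $\partial$. Consider the locally
defined even $\fg$-valued $1$-forms $\omega$ on $P$ with $\omega(A^*)=A$ for
all $A\in\fg$. They exist in any local trivialization, each pair
$(\vartheta,\omega)$ is a coframe, and any two of them differ by
$\sigma(\vartheta)$ for a unique even function $\sigma$ with values in
$\uHom(V,\fg)$. The contraction of $d\vartheta+\omega\wedge\vartheta$ with
every $A^*$ vanishes, so
\[
d\vartheta+\omega\wedge\vartheta=\tau_\omega\circ\Lambda^2\vartheta
\]
for a unique even function $\tau_\omega$ with values in $\uHom(\Lambda^2V,V)$.
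Adding $\sigma(\vartheta)$ to $\omega$ adds $\partial\sigma$ to $\tau_\omega$.

Call $\omega$ \emph{normal} if $\tau_\omega$ takes values in $C$. By the above,
normal forms exist locally and are unique up to adding $\sigma(\vartheta)$ with
$\sigma\in(\cO_P\otimes\fg^{(1)})_{\bar0}$. Hence the coframes
$(\vartheta,\omega)$ with $\omega$ normal define a $G^{(1)}$-structure
$P^{(1)}\to P$. Here $G^{(1)}$ is the \emph{complex} vector supergroup
$\fg^{(1)}$, acting on $V\oplus\fg$ by $(v,A)\mapsto(v,A+\sigma(v))$.

An element of $(\fg^{(1)})^{(k)}$ takes values in $\fg$ and vanishes when its
last argument lies in $\fg$. By symmetry it vanishes when any argument does.
This identifies $(\fg^{(1)})^{(k)}$ with $\fg^{(k+1)}$. Setting
$P^{(k+1)}=(P^{(k)})^{(1)}$, we thus obtain a tower
\[
\cdots\to P^{(2)}\to P^{(1)}\to P\to M
\]
in which $P^{(k)}$, $k\geq1$, has the vector supergroup $\fg^{(k)}$ as its
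structure group. If $P$ is connected, so are all $P^{(k)}$. If $P$ is of finite
type, some $P^{(k)}$ is a $\{1\}$-structure.

\section{Automorphisms of $G$-structures}
\subsection{The functor of automorphisms}
Let $S$ be a mixed supermanifold. Differential forms on $S\times P$ are always
taken relative to $S$. The group $\uAut(P)(S)$ of \emph{$S$-families of
automorphisms} consists of the automorphisms $f$ of $S\times M$ over $S$ whose
lift to $S\times L(M)$ restricts to an automorphism $F$ of $S\times P$.

Any $G$-equivariant automorphism $F$ of $S\times P$ over $S$ covers some $f$.
At a frame $u$, the equation $F^*\vartheta=\vartheta$ reads
$F(u)^{-1}\circ df\circ d\pi=u^{-1}\circ d\pi$, that is, $F(u)=df\circ u$.
Therefore
\begin{equation}
\label{eq: Aut}
\uAut(P)(S)=\{F\mid F\ \text{is $G$-equivariant and}\
F^*\vartheta=\vartheta\}.
\end{equation}
This is a sheaf in $S$. Its restriction to mixed manifolds is denoted by
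$i^*\uAut(P)$.

Similarly, $\aut(P)(S)$ denotes the space of $G$-invariant $\cO_S$-linear
vector fields $X$ on $S\times P$ with $\mathcal L_X\vartheta=0$. If $S$ is a
point, this is the Lie superalgebra $\aut(P)$ of \emph{infinitesimal
automorphisms}. A homogeneous $X$ lies in $\aut(P)$ if and only if
$1+\varepsilon X$ is the pullback by a $\C^{0|2}$-family of automorphisms,
where $\varepsilon\in\{\eta_1,\eta_1\eta_2\}$ has the parity of $X$. So, by
\eqref{eq: Aut}, projection identifies $\aut(P)$ with the space of vector
fields on $M$ whose lift to $L(M)$ is tangent to $P$.

\begin{Def}
We write $\aut(P)^c_{\bar0,\R}$ for the set of those $X\in\aut(P)_{\bar0}$
which are real and complete as vector fields on $P$, and we put
\[
\aut(P)^{c,d}_{\bar0}=\{X+iY\mid X,Y\in\aut(P)^c_{\bar0,\R}\}.
\]
\end{Def}

We treat smooth parameters first, and it is convenient to name what has to be
proved about them.

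\begin{Def}
The $G$-structure $P$ has \emph{property} (L) if
\begin{itemize}
\item[(L1)] $\aut(P)$ is finite-dimensional,
\item[(L2)] the restriction of $\uAut(P)$ to smooth manifolds is represented by
a Lie group $H$, and
\item[(L3)] every $X\in\aut(P)^c_{\bar0,\R}$ is the generator
$\partial_t|_{t=0}\,h_t^\sharp$ of a one-parameter subgroup $h_t$ of $H$.
\end{itemize}
\end{Def}

The generator $X$ of any one-parameter subgroup satisfies
$\partial_th_t^\sharp=h_t^\sharp X=Xh_t^\sharp$. So it is real and complete,
and it vanishes only for the trivial subgroup. Thus, under (L), the action
identifies $\Lie(H)$ with $\aut(P)^c_{\bar0,\R}$. As for any left action, this
identification reverses the sign of the bracket.

\subsection{Prolongation of automorphisms}
\begin{Prop}
\label{prop: descent}
If $P^{(1)}$ has property \textup{(L)}, then so does $P$.
\end{Prop}
\begin{proof}
We regard automorphisms of $P^{(1)}$ as maps of its base $P$. They preserve
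$\vartheta$, because $\vartheta$ is the first component of every coframe
defining $P^{(1)}$. On the other hand, any $F\in\uAut(P)(S)$ preserves
$\vartheta$ and all $A^*$, and so it permutes the normal forms on $S\times P$.
By \eqref{eq: Aut}, $\uAut(P)$ is therefore the subfunctor of $G$-equivariant
families in $\uAut(P^{(1)})$. In particular $\aut(P)\subseteq\aut(P^{(1)})$,
which gives (L1).

Let $H'$ be the Lie group belonging to $P^{(1)}$. By \eqref{eq: pointwise},
its $G$-equivariant elements form a closed subgroup $H$, and a smooth family
is equivariant if and only if all its members lie in $H$. The closed subgroup
theorem gives (L2).

Let $X\in\aut(P)^c_{\bar0,\R}$. Its lift to $P^{(1)}$ is real, since the fibres
of $P^{(1)}\to P$ have no real coordinates, and it is complete by
Section \ref{subsec: classical}. So $X$ generates a one-parameter subgroup
$h_t$ of $H'$. If $r\colon P\times G\to P$ is the action, invariance of $X$
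means $r^\sharp X=(X\otimes1)r^\sharp$. Hence
$(h_{-t}\times\id_G)^\sharp r^\sharp h_t^\sharp$ has vanishing $t$-derivative.
It is thus equal to $r^\sharp$, and $h_t\in H$.
\end{proof}

\subsection{The case of a $\{1\}$-structure}
Let $N$ be a connected mixed supermanifold with a $\{1\}$-structure $\Phi$.
Its total space is $N$, and $\vartheta$ is a coframe. Let $(Z_a)$ be the dual
frame for a homogeneous basis of $V$, and let $Q_1,\dots,Q_q$ be its odd
members. Automorphisms and infinitesimal automorphisms are characterized by
(super)commuting with all $Z_a$. The next two lemmas are proved in
Section \ref{subsec: proofs}.

\begin{Lemma}
\label{lem: splitting}
Let $\eta_1,\dots,\eta_q$ be the coordinates of $\C^{0|q}$. The formula
\[
\psi^\sharp(f)=\exp\Big(\sum_j\eta_jQ_j\Big)f\mod\cJ
\]
defines an isomorphism $\psi\colon\C^{0|q}\times N_0\to N$. Under $\psi$, every
family $F$ of automorphisms of $\Phi$ over a smooth manifold becomes
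$\id\times F_0$, and every $X\in\aut(\Phi)_{\bar0}$ becomes $1\otimes X_0$.
\end{Lemma}

\begin{Lemma}
\label{lem: finite}
For any $p\in N_0$, the evaluation map $\aut(\Phi)\to T_pN$ is injective.
\end{Lemma}

\begin{Prop}
\label{prop: frame}
The structure $\Phi$ has property \textup{(L)}.
\end{Prop}
\begin{proof}
Lemma \ref{lem: finite} gives (L1). Identify $N$ with $\C^{0|q}\times N_0$ by
$\psi$. The even components of $\vartheta$ restrict to a coframe $(\alpha^b)$
on $N_0=\{\eta=0\}$, and there is a unique expansion
\[
\vartheta=\sum_I\eta^I\Big(\sum_bc_{I,b}\,\alpha^b+\sum_jc'_{I,j}\,d\eta_j\Big)
\]
with $V$-valued functions $c_{I,b}$, $c'_{I,j}$ on $N_0$. Let $H$ be the group
of diffeomorphisms of $N_0^{sm}$ which preserve all $\alpha^b$, $c_{I,b}$ and
$c'_{I,j}$.

Locally, the $\alpha^b$ have the same span as the forms $dx_i$, $dz_j$. This
has two consequences. First, a smooth function lies in $\cO_{N_0}$ if and only
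if its differential lies in this span, so $H$ preserves $\cO_{N_0}$. Secondly,
no non-zero real tangent vector is annihilated by all $\alpha^b$, so
\[
\sum_b|\alpha^b|^2
\]
is a Riemannian metric on $N_0^{sm}$. The isometry group acts smoothly by
Theorem \ref{thm: MS}, so $H$ is a closed subgroup of it, and hence a Lie
group. An element of $H$ which fixes a point has the identity as its
differential there, because it preserves the $\alpha^b$. Thus $H$ acts freely,
and its orbit maps are immersions.

By the expansion of $\vartheta$, the maps $\id\times h$ form an $H$-family of
automorphisms of $\Phi$. Conversely, let $F$ be a family over a smooth manifold
$T$. By Lemma \ref{lem: splitting} we have $F=\id\times F_0$. The members of
$F_0$ preserve the $\alpha^b$ and then, by uniqueness of the expansion, lie in
$H$. The resulting map $T\to H$ is continuous for the compact-open topology,
and its composite with an orbit map is smooth. Hence it is smooth, which
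proves (L2).

Finally, let $X=1\otimes X_0$ be a complete real infinitesimal automorphism.
In the same way, $\mathcal L_{X_0}$ annihilates all $\alpha^b$, $c_{I,b}$ and
$c'_{I,j}$. These are built from sections of $\cO_{N_0}$ and their
differentials, so $\mathcal L_{X^{sm}}$ annihilates them too. The flow of
$X^{sm}$ is therefore a one-parameter subgroup of $H$, and its generator on $N$
is $1\otimes X_0=X$.
\end{proof}

\subsection{Holomorphic and odd parameters}
In this subsection, $P$ is any $G$-structure with property (L). We put
$\fh=\aut(P)^c_{\bar0,\R}\cong\Lie(H)$ and denote the universal family over $H$
by $a$.

\begin{Lemma}
\label{lem: tangent}
For every $S$ we have $\aut(P)(S)=\Gamma(\cO_S)\otimes\aut(P)$.
\end{Lemma}
\begin{proof}
The claim is local on $S$, and after expanding in the odd coordinates of $S$ we
may assume that $S$ is a mixed manifold. Let $Y\in\aut(P)(S)$. For $s\in S$,
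write $Y_s=\sum y_l(s)X_l$ in a basis $(X_l)$ of $\aut(P)$. Consider the
functionals on $\aut(P)$ which evaluate, at a point of a chart of $P$, one of
the coefficient functions of a vector field. They separate the elements of
$\aut(P)$, so by (L1) they span its dual. Applied to $Y_s$, each of them gives
a section of $\cO_S$. Hence $y_l\in\Gamma(\cO_S)$ and $Y=\sum y_lX_l$.
\end{proof}

Let $F\in\uAut(P)(S)$ and let $D$ be a vector field on $S$, regarded as a
vector field on $S\times P$. It is $G$-invariant and preserves $\vartheta$, and
so the same holds for its conjugate by $F^\sharp$. The difference
\[
\delta_F(D)=D-F^\sharp D(F^\sharp)^{-1}=[D,F^\sharp](F^\sharp)^{-1}
\]
is $\cO_S$-linear and therefore lies in $\aut(P)(S)$. By
Lemma \ref{lem: tangent}, we obtain an even $1$-form
\[
\delta_F\colon\cT_S\to\cO_S\otimes\aut(P),
\]
the \emph{logarithmic derivative} of $F$. It is characterized by
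$\delta_F(D)F^\sharp f=DF^\sharp f$ for $f\in\cO_P$, so the chain rule gives
$\delta_{u^*F}=u^*\delta_F$ for every morphism $u\colon S'\to S$. Since
$(h\exp tX)^\sharp=(\exp tX)^\sharp h^\sharp$, the form $\delta_a$ is the
left-invariant Maurer--Cartan form of $H$.

\begin{Prop}
\label{prop: mixed}
There is a mixed structure on $H$ for which $a$ represents $i^*\uAut(P)$.
For this structure, $\delta_a$ maps each complex tangent space $T_hH$
isomorphically onto $\fh+i\fh$.
\end{Prop}
\begin{proof}
The space $\fh_\C=\fh\cap i\fh$ is a complex Lie subalgebra of
$\aut(P)_{\bar0}$. Choose a real complement $\fm$ of $\fh_\C$ in $\fh$, and
cover $H$ by the charts
\[
(x,z)\mapsto h\exp(x)\exp(z),\qquad h\in H,
\]
defined near $0$ in $\fm\times\fh_\C$. On a vector $w$ in the $z$-direction,
the Maurer--Cartan form has the value
$\frac{1-e^{-\mathrm{ad}\,z}}{\mathrm{ad}\,z}w$, and for small $z$ this is a
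complex linear automorphism of $\fh_\C$. Thus, in every chart, the complex
directions are the vectors which $\delta_a$ maps into $\fh_\C$, with the
complex structure induced from $\fh_\C$. The charts therefore form a mixed
atlas. Moreover, a smooth map $u$ from a mixed manifold $T$ to $H$ is a
morphism if and only if $u^*\delta_a$ is complex linear on complex directions.
(A complex linear map with values in $\fh$ has values in $\fh_\C$.)

On the other hand, $\cO_{T\times P}$ is the common kernel in
$\cO_{T^{sm}\times P}$ of the operators $\partial_{\bar z_j}$ of $T$. So a
family $F$ over $T^{sm}$ comes from a family over $T$, necessarily unique, if
and only if $F^\sharp$ commutes with these operators. This means
$\delta_F(\partial_{\bar z_j})=0$, that is, $\delta_F$ is complex linear on
complex directions. For $F=u^*a$ the two conditions coincide, and the first
claim follows from (L2).

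At the centre of a chart, $\delta_a$ is the natural map
$(\C\otimes_\R\fm)\oplus\fh_\C\to\fh+i\fh$. It is onto, and it is injective
because $i\fm\cap\fh=0$.
\end{proof}

\begin{Prop}
\label{prop: odd}
Let $K$ be a mixed supermanifold and $E\in\uAut(P)(K)$. Suppose that the
restriction of $E$ to $K_0$ represents $i^*\uAut(P)$. Then $E$ represents
$\uAut(P)$ if and only if $\delta_E\colon T_kK\to\aut(P)$ is bijective for all
$k\in K_0$.
\end{Prop}
\begin{proof}
Let $S'=\C^{0|1}\times S$, with new odd coordinate $\eta$. A morphism $S'\to K$
has the form $u^\sharp+\eta v$, so it amounts to a morphism $u\colon S\to K$
and an odd section $v$ of $u^*\cT_K$. Likewise, an $S'$-family $F'$ has the
form $(1+\eta Y)F^\sharp$, so it amounts to an $S$-family $F$ and an odd
element $Y$ of $\aut(P)(S)=\Gamma(\cO_S)\otimes\aut(P)$. Here
$Y=\delta_{F'}(\partial_\eta)|_{\eta=0}$. By the chain rule, the map
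$K(S')\to\uAut(P)(S')$ defined by $E$ is
\begin{equation}
\label{eq: step}
(u,v)\mapsto(u^*E,\delta_E(v)).
\end{equation}

If $\delta_E$ is bijective at all points, then it is an isomorphism of locally
free sheaves. So \eqref{eq: step} is bijective as soon as
$K(S)\to\uAut(P)(S)$ is. The latter map is bijective for mixed manifolds $T$,
as $K(T)=K_0(T)$, and by induction it is bijective for all
$S=\C^{0|n}\times T$. Both functors are sheaves, so $E$ represents $\uAut(P)$.

Conversely, suppose that $E$ represents $\uAut(P)$. Take $S=\C^{0|1}$ and let
$u$ be constant with value $k$. By \eqref{eq: step}, $\delta_E$ induces a
bijection between the odd parts of $\Gamma(\cO_S)\otimes T_kK$ and
$\Gamma(\cO_S)\otimes\aut(P)$. Since $\Gamma(\cO_S)$ has dimension $1|1$, the
map $T_kK\to\aut(P)$ is bijective in both parities.
\end{proof}

\subsection{The case of a $G$-structure of finite type}
\begin{Thm}
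\label{thm: main}
Let $M$ be a mixed supermanifold with finitely many components and let $P\to M$
be a $G$-structure of finite type, admissible or not.
\begin{itemize}
\item[(a)] The Lie superalgebra $\aut(P)$ is finite-dimensional.
\item[(b)] The functor $i^*\uAut(P)$ is represented by a mixed Lie group with
real Lie algebra $\aut(P)^c_{\bar0,\R}$.
\item[(c)] The functor $\uAut(P)$ is represented by a mixed Lie supergroup if
and only if $\aut(P)^{c,d}_{\bar0}=\aut(P)_{\bar0}$.
\end{itemize}
\end{Thm}
\begin{proof}
An object representing a group-valued functor is a group object by the Yoneda
lemma, so we never have to construct a multiplication.

We first show that $P$ has property (L). If $P$ is connected, some $P^{(k)}$ is
a $\{1\}$-structure on a connected mixed supermanifold, and the claim follows
from Propositions \ref{prop: frame} and \ref{prop: descent}.

In general, choose a component $P_j$ of $P$ over each component $M_j$ of $M$.
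It is a $G_j$-structure on $M_j$ for the open subgroup $G_j\leqslant G$ which
stabilizes it. So it has property (L), with a Lie group $H_j$. Equivariant maps
and invariant vector fields extend uniquely from $P_j$ to
$P|_{M_j}=P_j\times^{G_j}G$. Hence $\aut(P)=\prod\aut(P_j)$, and
$H^\circ=\prod H_j$ represents the smooth families which preserve every $P_j$.
The coset $hH^\circ$ of an automorphism $h$ is determined by the components
$h(P_j)$ of $P$. Thus there are only countably many cosets, and the coset is
locally constant in every smooth family. The disjoint union $H$ of the cosets,
each a copy of the manifold $H^\circ$, therefore satisfies (L2). Conditions
(L1) and (L3) are inherited from the $P_j$.

This proves (a), and Proposition \ref{prop: mixed} gives (b). From now on $H$
carries its mixed structure. Note that $\aut(P)^{c,d}_{\bar0}=\fh+i\fh$.

If a family $E$ over $K$ represents $\uAut(P)$, then its restriction to $K_0$
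represents $i^*\uAut(P)$ and can be identified with $a$. By
Propositions \ref{prop: odd} and \ref{prop: mixed},
\[
\aut(P)_{\bar0}=\delta_E\big((T_eK)_{\bar0}\big)=\delta_a(T_eH)=\fh+i\fh.
\]
Conversely, assume $\aut(P)_{\bar0}=\fh+i\fh$. Choose a basis $Y_1,\dots,Y_n$
of $\aut(P)_{\bar1}$ and define a family $E$ over $K=\C^{0|n}\times H$ by
\[
E^\sharp=(1+\eta_1Y_1)\cdots(1+\eta_nY_n)\,a^\sharp.
\]
It restricts to $a$ on $K_0=H$. At a point $h\in H$, the form $\delta_E$ maps
$T_hH$ isomorphically onto $\aut(P)_{\bar0}$ and sends $\partial_{\eta_j}$ to
$Y_j$. By Proposition \ref{prop: odd}, $E$ represents $\uAut(P)$.
\end{proof}

\begin{Rmk}
In \cite{Ostermayr}, completeness means the existence of a flow
$\R\times M\to M$. For real $X\in\aut(P)_{\bar0}$ this agrees with our notion.
If there is such a flow, the projection of $X^{sm}$ to $M_0^{sm}$ is complete,
and hence so is $X^{sm}$. If $X^{sm}$ is complete, (L3) provides the flow.
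\end{Rmk}

\subsection{Proofs of Lemmas \ref{lem: splitting} and \ref{lem: finite}}
\label{subsec: proofs}
\begin{proof}[Proof of Lemma \ref{lem: splitting}]
The operator $\sum\eta_jQ_j$ is an even nilpotent derivation of
$\cO_{\C^{0|q}\times N}$, so its exponential is multiplicative. Hence
$\psi^\sharp$ is a homomorphism of sheaves of superalgebras, and
\[
\psi^\sharp(f)\equiv f_0+\sum_j\eta_j\,(Q_jf)_0\mod(\eta)^2.
\]
In particular, it maps $\cJ$ into $(\eta)$ and induces the identity of
$\cO_{N_0}$. In a chart with odd coordinates $\xi_l$, the matrix
$((Q_j\xi_l)_0)$ is invertible, because $(Z_a)$ is a frame. So $\psi^\sharp$
induces an isomorphism $\cJ/\cJ^2\to(\eta)/(\eta)^2$. Taking exterior powers,
we see that it induces isomorphisms
$\cJ^k/\cJ^{k+1}\to(\eta)^k/(\eta)^{k+1}$ for all $k$. The filtrations are
finite, so $\psi$ is an isomorphism.

The operators $F^\sharp$ and $X$ are even, preserve $\cJ$ and commute with all
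$Q_j$. Hence $\psi^\sharp F^\sharp=(1\otimes F_0^\sharp)\psi^\sharp$ and
$\psi^\sharp X=(1\otimes X_0)\psi^\sharp$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: finite}]
Let $X=\sum u^aZ_a\in\aut(\Phi)$ be homogeneous with $X(p)=0$. The equations
$[Z_b,X]=0$ express each $Z_bu^a$, and hence each first partial derivative of
$u^a$ in a chart, as an $\cO_N$-linear combination of the $u^c$. Along any
smooth path in $N_0$, the reduced functions $u^a_0$ therefore satisfy a
homogeneous linear differential equation. They vanish at $p$, so they vanish
everywhere, and all $u^a$ lie in $\cJ$.

Suppose that all $u^a$ lie in $\cJ^k$, $k\geq1$. Then so do their partial
derivatives, and $\sum_l\xi_l\partial_{\xi_l}u^a\in\cJ^{k+1}$. The operator
$\sum_l\xi_l\partial_{\xi_l}$ acts on $\cJ^k/\cJ^{k+1}$ as multiplication by
$k$, so $u^a\in\cJ^{k+1}$. As $\cJ$ is nilpotent, $X=0$.
\end{proof}

\section{The theorem for real supermanifolds}
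Sections 3 and 4 can be read with real supermanifolds and real super vector
spaces throughout. Every even vector field is then real, and
Proposition \ref{prop: mixed} is not needed, since $\delta_a$ already
identifies $T_hH$ with $\fh$. This gives the real version of the theorem,
\cite[Theorem 5.2]{Ostermayr}.

\begin{Thm}
Let $P$ be a $G$-structure of finite type on a real supermanifold with finitely
many components. Then $\aut(P)$ is finite-dimensional, and the restriction of
$\uAut(P)$ to smooth manifolds is represented by a Lie group whose Lie algebra
is the set of complete elements of $\aut(P)_{\bar0}$. The whole functor is
representable if and only if every element of $\aut(P)_{\bar0}$ is complete.
\end{Thm}

\section{Examples concerning the hypotheses}
\subsection{Components and admissibility}
The condition on components cannot be omitted: for the standard
$\{1\}$-structure on a countably infinite disjoint union of lines, $\aut(P)$ is
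infinite-dimensional. The next example shows that dropping admissibility
enlarges the class of structures covered.

\begin{ex}
Take the flat structure on the complex manifold $M=\C^n$, $n\geq3$, for the
real conformal group $G=CO(n,\R)$. Then $\fg=\mathfrak{co}(n,\C)$, so
$\fg^{(1)}\cong V^*$ and $\fg^{(2)}=0$, and Theorem \ref{thm: main} applies.
The real part of $\fg^{(1)}$ in the sense of \cite{Ostermayr} consists of maps
which send complex directions of $M$ to complex directions of $G$. Here it is
zero, so the structure is not admissible.
\end{ex}

\subsection{Reality on the base and on the total space}
\begin{ex}
\label{ex: reality}
Let $M=\C^{0|1}$, with coordinate $\xi$, and let $P=M\times G$ be the flat
structure for $G=\R^\times\leqslant\C^\times=GL(V)$. Then $\fg=\C$ and
$\fg^{(1)}=0$, so $P$ is admissible and of finite type. The automorphisms are
the maps $\xi\mapsto\lambda\xi$ with $\lambda\in\R^\times$, whereas
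$\aut(P)_{\bar0}=\C\,\xi\partial_\xi$. All these vector fields are real and
complete on $M$. Only the real multiples of $\xi\partial_\xi$ are real on $P$,
and only these belong to the Lie algebra of the automorphism group.
\end{ex}

By Theorem \ref{thm: main}(b), the statement with reality tested on $M$ can
hold only if the two notions give the same set $\aut(P)^c_{\bar0,\R}$. In that
case it coincides with Theorem \ref{thm: main}.

We end with a sufficient condition for the notions to agree. Suppose, as in
\cite{Ostermayr}, that the frames in $P_0$ identify a fixed real subspace
$W\subseteq V_{\bar0}$ with the tangent spaces of $M_0^{sm}$. Suppose also that
every $A\in\fg_{\bar0}$ with $AW\subseteq W$ belongs to $\Lie(G_0^{sm})$. This
holds for the orthosymplectic, periplectic and spin structures of
\cite[Section 6]{Ostermayr}. Let $X\in\aut(P)_{\bar0}$ have a real projection
$X_M$. In the trivialization given by a local section $s$ of $P$, the field $X$
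is the sum of $X_M$ and the right-invariant field of the $\fg$-valued function
$B$ defined by $[X_M,s(v)]=-s(Bv)$. Brackets of even real vector fields are
real, so the values of $B$ at points of $M_0$ preserve $W$. They therefore lie
in $\Lie(G_0^{sm})$, and $X$ is real on $P$.

\end{document}
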